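\documentclass[11pt]{amsart}

\usepackage{amssymb,enumerate,upref,url}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathcal P}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\Ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Resolutions of the identity with constant diagonal]{Resolutions of the identity with constant diagonal and the homotopy problem \\ for strongly disjoint tight frames}
\author{Claude}
\date{Autonomous unpublished manuscript}


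\begin{abstract}
We study the space of $r$-tuples of real or complex projections which add up to the identity and all have constant diagonal. When the ranks exceed a fixed multiple of $r$, we find the exact connectivity of its inclusion into the flag manifold. In this range the result solves the homotopy problem, in all low degrees, for strongly disjoint families of unit-norm tight frames. We also obtain a version for noncommutative subalgebras and nonconstant diagonals.
\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be $\R$ or $\C$, and put $\beta=\dim_{\R}\K$. Unit vectors $v_1,\dots,v_n$ in $\K^k$ form a finite unit-norm tight frame (FUNTF) if $\sum_x v_xv_x^*=(n/k)\,\id$. Two such frames $(v_x)$ and $(w_x)$ of the same length, possibly in different spaces, are \emph{strongly disjoint}~\cite{HL} if
\begin{equation}\label{disjoint}
\sum_{x=1}^n v_xw_x^*=0.
\end{equation}
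Several signals encoded by pairwise strongly disjoint frames can be added, sent as one sequence of $n$ coefficients, and then recovered separately. Such families are also called superframes~\cite{Ba}.

The Gram matrix of a FUNTF is $n/k$ times a projection with constant diagonal, and~\eqref{disjoint} says that two of these projections are orthogonal. This leads to the following spaces. Given positive integers $k_1+\dots+k_r=n$, the flag manifold $\Fl=\Fl(k_1,\dots,k_r)$ is the set of tuples of projections $(p_1,\dots,p_r)$ in $M_n(\K)$ with $\rk p_i=k_i$ and $\sum_i p_i=\id$. Let
\[
\PP=\PP(k_1,\dots,k_r)=\bigl\{(p_1,\dots,p_r)\in \Fl\;:\; E(p_i)=\tfrac{k_i}{n}\,\id \text{ for all } i\bigr\},
\]
where $E$ is the conditional expectation onto the diagonal matrices.

The case $r=2$ is that of a single frame, and it is now well understood. Larson conjectured that the space of complex FUNTFs is connected, and Dykema and Strawn~\cite{DS} formulated the real version. Giol, Kovalev, Larson, Nguyen and Tener~\cite{GKLNT} treated projections with diagonal $1/2$, and Cahill, Mixon and Strawn~\cite{CMS} proved both conjectures. Needham and Shonkwiler~\cite{NS} derived the complex case from the fact that $E$ is a moment map. From this point of view, Caine, Needham and Shonkwiler~\cite{CNS} obtained the vanishing of higher homotopy groups. Ballas, Karabatman, Needham and Shonkwiler~\cite{BKNS} proved that the equal-norm locus in the Grassmannian of oriented $k$-planes in $\R^n$, $n\ge 2k>4$, has $(k-1)$-connected inclusion, and identified the first obstruction. Mare~\cite{Ma} has connectedness results on general flag manifolds, in which the diagonal of a single operator $\sum_i\lambda_ip_i$ is fixed.

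For $r\ge 3$ the problem is of a different nature. Over $\C$, the space $\PP(1,\dots,1)$ consists of the complex Hadamard matrices modulo the phases of their columns, and already $\PP(1,1,1)$ is disconnected. So $\PP$ is not in general a level set of a moment map. Over $\R$, deciding when $\PP(1,\dots,1)$ is nonempty is the Hadamard conjecture. Our first result shows that these difficulties disappear once the ranks are large compared with the number of projections.

\begin{thm}\label{main}
Let $r\ge2$ and $k=\min_i k_i$, and suppose that $k\ge 20000\,r$. Then $\PP$ is nonempty and the pair $(\Fl,\PP)$ is $(\beta k-1)$-connected. It is not $\beta k$-connected.
\end{thm}

In particular $\PP$ is pathwise connected, and $\pi_j(\PP)\cong\pi_j(\Fl)$ for $j\le\beta k-2$. The ranks may be arbitrarily unequal, since the hypothesis does not involve $n$. It follows that the corresponding spaces of strongly disjoint FUNTFs are $(\beta k-2)$-connected (Corollary~\ref{frames}). We have not optimized the constant, and we do not know whether the factor $r$ in the hypothesis is needed. Small ranks are not covered, so for $r=2$ the theorem does not replace the results quoted above.

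Our second result concerns an arbitrary unital $*$-subalgebra $\A$ of $M_n(\K)$ and allows the diagonal to vary. Let $\tau=\tr/n$, and let $\norm{a}_2=(\tr a^*a)^{1/2}$. Choose an orthonormal basis $b_1,\dots,b_m$ for this norm in the real space $\A_h$ of self-adjoint elements of $\A$, and put
\[
\kappa=\norm{b_1^2+\dots+b_m^2}^{-1}.
\]
This number is independent of the basis. If $\A$ is spanned by $p_1,\dots,p_r$, then $m=r$ and $\kappa=k$. We write $U_n$ for the unitary or orthogonal group of $\K^n$.

\begin{thm}\label{algebras}
Suppose that $\kappa\ge 20000\,m$. Let $d_1,\dots,d_n\in\A_h$ have trace zero and satisfy $\sum_x d_x=0$ and $\norm{d_x}_2\le\sqrt\kappa/1000$. Then the set
\[
Z=\{u\in U_n\;:\;(u^*au)_{xx}=\tau(a)+\tau(ad_x)\text{ for all } a\in\A_h,\ 1\le x\le n\}
\]
is nonempty, and $(U_n,Z)$ is $j$-connected for every $j<\beta\kappa/140$.
\end{thm}

When $\K=\C$ and all $d_x$ vanish, $Z$ is the set of orthonormal bases whose diagonal algebra is orthogonal to $\A$ in the sense of Popa~\cite{Po}.

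Both theorems are proved by Morse theory. Studying frames through the critical points of a potential goes back to Benedetto and Fickus~\cite{BF}, and it is the method of~\cite{CNS,Ma}, following Kirwan~\cite{Ki}. There the critical points split as direct sums and can be listed. We have no such description, so we estimate the index without one. In Section~\ref{critical} we choose a function which sees only the coordinates where the error is nearly maximal. In Section~\ref{manysection} we rescale its Hessian and show by a trace estimate that each such coordinate contributes on the order of $\kappa$ negative directions, while imposing at most $m$ constraints. This proves Theorem~\ref{algebras}. An exact computation for critical points with few such coordinates gives Theorem~\ref{main} in Section~\ref{fewsection}. The last section returns to frames.

\section{Preliminaries}

\subsection{Diagonals of a subalgebra}

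Let $u_1,\dots,u_n$ be the columns of $u\in U_n$. There are unique elements $h_x=h_x(u)$ of $\A_h$ such that
\begin{equation}\label{density}
u_x^*au_x=\tau(a)+\tau(ah_x)\qquad(a\in\A_h).
\end{equation}
Taking $a=\id$ gives $\tr h_x=0$, and summing over $x$ gives $\sum_xh_x=0$. The set $Z$ is defined by the equations $h_x(u)=d_x$. Since $\sum_\alpha b_\alpha^2$ has trace $m$, we have $\kappa\le n$.

\begin{lemma}\label{columns}
For every orthonormal basis $(e_x)$ and all $a_1,\dots,a_n\in\A_h$,
\[
\Bigl\lVert\sum_x a_xe_xe_x^*\Bigr\rVert\le \kappa^{-1/2}\max_x\norm{a_x}_2 .
\]
In particular, $\norm{a}\le\kappa^{-1/2}\norm{a}_2$ for $a\in\A_h$.
\end{lemma}

\begin{proof}
Assume $\norm{a_x}_2\le1$ for all $x$, and call the operator $K$. Expanding $a_x$ in the basis $(b_\alpha)$ and using the Cauchy--Schwarz inequality, we get
\[
\norm{K^*v}^2=\sum_x|e_x^*a_xv|^2\le\sum_{x,\alpha}|e_x^*b_\alpha v|^2=\sum_\alpha\norm{b_\alpha v}^2\le\norm{v}^2/\kappa.\qedhere
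\]
\end{proof}

\subsection{Connected pairs and the Morse index}\label{pairs}

A pair $(G,Z)$ is \emph{$j$-connected} if, for $0\le i\le j$, every map $(D^i,\partial D^i)\to(G,Z)$ is homotopic, relative to the boundary, to a map into $Z$. The inclusion then induces bijections on $\pi_i$ for $i<j$, and the restriction $H^j(G;\Z/2)\to H^j(Z;\Z/2)$ is injective. If $\pi\colon G'\to G$ is a fiber bundle with nonempty fibers, then $(G,Z)$ is $j$-connected if and only if $(G',\pi^{-1}Z)$ is. See~\cite[Chapter 4]{Ha}.

The \emph{index} of a critical point, degenerate or not, is the largest dimension of a real subspace on which the Hessian is negative definite. The next lemma is a standard variant of~\cite[Theorem 22.5]{Mi}.

\begin{lemma}\label{morse}
Let $Z\subset U_n$ be a real algebraic subset. Let $f\ge0$ be a continuous function on $U_n$ with zero set $Z$, smooth outside $Z$. If $j\ge0$ and every critical point outside $Z$ has index greater than $j$, then $Z$ is nonempty and $(U_n,Z)$ is $j$-connected.
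\end{lemma}

\begin{proof}
Let $\epsilon>0$ be a regular value. The critical points in $\{f>\epsilon\}$ form a compact set, and having index greater than $j$ is an open condition on a quadratic form. Hence a $C^2$-small perturbation supported in $\{f>\epsilon\}$ makes $f$ a Morse function there, with all indices greater than $j$. Up to homotopy, $U_n$ is then obtained from $\{f\le\epsilon\}$ by attaching cells of dimension greater than $j$. So $(U_n,\{f\le\epsilon\})$ is $j$-connected, and in particular $\{f\le\epsilon\}$ is nonempty. By Sard's theorem $\epsilon$ can be arbitrarily small, so $Z$ is nonempty.

There is a triangulation of $U_n$ with $Z$ as a subcomplex~\cite{Lo}. Thus $Z$ is a strong deformation retract of a neighborhood $V$. Choose $\epsilon$ with $\{f\le\epsilon\}\subset V$. A disk of dimension at most $j$ with boundary in $Z$ can be moved into $V$, and then into $Z$, while its boundary stays fixed.
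\end{proof}

\section{Critical points of the error in the diagonal}\label{critical}

We keep the hypotheses of Theorem~\ref{algebras} and put $g_x(u)=h_x(u)-d_x$. These errors have trace zero and satisfy $\sum_xg_x=0$.

Fix a smooth function $\psi$ on $\R$ such that $\psi=0$ on $(-\infty,1]$, $\psi'>0$ on $(1,\infty)$, and $\psi(1.02^2)=1$. For $u\notin Z$, let $f(u)$ be the unique positive solution of
\begin{equation}\label{gauge}
\sum_{x=1}^n\psi\bigl(\norm{g_x(u)}_2^2/f(u)^2\bigr)=1,
\end{equation}
as in the definition of the Luxemburg norm. Then
\[
f(u)<\max_x\norm{g_x(u)}_2\le1.02\,f(u).
\]
So $f$ extends continuously by zero to $Z$. It is smooth outside $Z$ by the implicit function theorem.

From now on we fix a critical point $u\notin Z$ of $f$ and write $e_x$ for its columns. We put $\varphi=f(u)$, and $g_x,h_x$ denote the values at $u$. Define
\[
\lambda_x=\frac{2n}{\varphi^2}\,\psi'\bigl(\norm{g_x}_2^2/\varphi^2\bigr),\qquad
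c_x=\lambda_xg_x,\qquad M=\sum_xc_xe_xe_x^*.
\]
The set of \emph{active} coordinates is $R=\{x:\norm{g_x}_2>\varphi\}$. It is nonempty. We have $\lambda_x>0$ on $R$ and $\lambda_x=0$ elsewhere, and
\begin{equation}\label{window}
\norm{g_x}_2>\varphi\quad(x\in R),\qquad \norm{g_y}_2\le1.02\,\varphi\quad(1\le y\le n).
\end{equation}

We identify a skew-adjoint matrix $S$ with the tangent vector at $u$ of the curve $\exp(sS)u$. Call $S$ \emph{admissible} if the derivative of $h_x$ along $S$ vanishes for every $x\in R$. Equivalently,
\begin{equation}\label{admissible}
\re\,(Se_x)^*ae_x=0\qquad(x\in R,\ a\in\A_h).
\end{equation}
The admissible directions form a real subspace of codimension at most $m|R|$.

\begin{lemma}\label{hessian}
The matrix $M$ is self-adjoint. On admissible directions, the Hessian of $f$ at $u$ is a positive multiple of
\[
Q(S)=\sum_{x=1}^n(Se_x)^*(c_x-M)Se_x .
\]
\end{lemma}

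\begin{proof}
Put $\Psi(a)=\psi(\norm{a}_2^2/\varphi^2)$ and $F(v)=\sum_x\Psi(g_x(v))$. The left side of~\eqref{gauge} has negative derivative with respect to the value of $f$. Implicit differentiation shows that $u$ is critical for $F$, and that the Hessians of $f$ and $F$ at $u$ differ by a positive factor.

The differential of $\Psi$ at $g_x$ is $a\mapsto\tau(c_xa)$. By~\eqref{density}, $\sum_x\tau(c_xg_x(v))$ differs by a constant from $L(v)=\sum_xv_x^*c_xv_x$. Hence $F$ and $L$ have the same first derivative along $\exp(sS)u$ at $s=0$. Their second derivatives differ by $\sum_xD^2\Psi(g_x)(\dot g_x,\dot g_x)$. For admissible $S$ this sum vanishes, because $\dot g_x=0$ on $R$ and $D^2\Psi(g_x)=0$ off $R$. Now
\begin{multline*}
L(\exp(sS)u)=L(u)+2s\re\tr(S^*M)\\
+s^2\Bigl(\sum_x(Se_x)^*c_xSe_x+\re\tr(S^2M)\Bigr)+O(s^3).
\end{multline*}
The linear term vanishes for every skew-adjoint $S$, so $M=M^*$. Since $\tr(S^2M)=-\tr(S^*MS)$, the coefficient of $s^2$ is $Q(S)$.
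\end{proof}

\section{Subalgebras with fixed diagonal}\label{manysection}

The goal of this section is the following estimate.

\begin{prop}\label{many}
Let $t=\min(|R|,\lfloor n/100\rfloor)$. The index of $f$ at $u$ is at least $\beta t\kappa/140$.
\end{prop}

\subsection{Rescaling the Hessian}

The numbers $\omega_x=\norm{c_x}_2$ may have very different orders of magnitude, so we normalize each coordinate separately. Let $X\subset R$ consist of $t$ coordinates with the largest values of $\omega_x$, and let $Y$ be its complement in $\{1,\dots,n\}$. Thus
\begin{equation}\label{order}
\omega_y\le\omega_x\qquad(x\in X,\ y\in Y).
\end{equation}
For a set $J$ of coordinates, $\K^J$ denotes the span of $\{e_x:x\in J\}$, and $P_J$ is the projection onto it.

To $w=(w_x)_{x\in X}$ with $w_x\in\K^Y$ we associate the direction
\[
S_w=\sum_{x\in X}\omega_x^{-1/2}(w_xe_x^*-e_xw_x^*).
\]
The map $w\mapsto S_w$ is real linear and injective. Put $\Omega=\sum_{x\in X}\omega_x^{-1/2}e_xe_x^*$ and $z_y=\sum_{x\in X}(w_x^*e_y)e_x$. Then
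\begin{equation}\label{rescaled}
Q(S_w)=\sum_{x\in X}\omega_x^{-1}w_x^*(c_x-M)w_x+\sum_{y\in Y}z_y^*\Omega(c_y-M)\Omega z_y .
\end{equation}
This is a Hermitian form in $w$. Let $H$ be the self-adjoint operator on $\bigoplus_{x\in X}\K^Y$ that represents it.

\begin{lemma}\label{bounded}
We have $\norm{H}\le4/\sqrt\kappa$.
\end{lemma}

\begin{proof}
Let $x\in X$ and $y\in Y$. By Lemma~\ref{columns} and~\eqref{order}, each of
\[
\omega_x^{-1}c_x,\qquad \omega_x^{-1}MP_Y,\qquad \Omega c_y\Omega,\qquad M\Omega^2
\]
has norm at most $\kappa^{-1/2}$. The matrix $\Omega M\Omega$ is self-adjoint and has the same spectral radius as $M\Omega^2$. So its norm is at most $\kappa^{-1/2}$ as well. Since $\sum_y\norm{z_y}^2=\norm{w}^2$, the claim follows from~\eqref{rescaled}.
\end{proof}

All $c_y$ have trace zero, and $Me_x=c_xe_x$. It follows from~\eqref{density} and~\eqref{rescaled} that the diagonal block of $H$ at $x\in X$ is $\omega_x^{-1}T_x$, where
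\begin{equation}\label{block}
T_x=P_Y(c_x-M)P_Y+\sum_{y\in Y}\tau\bigl((c_y-c_x)h_x\bigr)\,e_ye_y^* .
\end{equation}
We now show that each block has a large negative part. If the error $\varphi$ is large, this can be read from the trace. If it is small, we use the relation $\sum_yg_y=0$, which prevents most $c_y$ from being close to $c_x$.

\begin{lemma}\label{negative}
For each $x\in X$ there is an operator $\Pi_x$ on $\K^Y$ with $0\le\Pi_x\le\id$ and
\[
\tr(T_x\Pi_x)\le-\omega_x\sqrt\kappa/20.
\]
\end{lemma}

\begin{proof}
Write $c=c_x$, $\omega=\omega_x$ and $T=T_x$. By~\eqref{block},
\[
\tr T=-\frac1n\sum_{y\in Y}\tr\bigl((c-c_y)(h_x-h_y)\bigr).
\]
From~\eqref{window}, \eqref{order} and $\sum_yg_y=0$ we obtain
\begin{gather*}
\tr(cg_x)\ge\omega\varphi,\qquad
\sum_{y\in Y}\tr(cg_y)=-\sum_{y\in X}\tr(cg_y)\le1.02\,t\,\omega\varphi,\\
\tr\bigl(c_y(g_y-g_x)\bigr)\ge-0.02\,\omega\varphi\qquad(y\in Y).
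\end{gather*}
Moreover $|\tr((c-c_y)(d_x-d_y))|\le0.004\,\omega\sqrt\kappa$ for $y\in Y$. Since $t\le n/100$, these inequalities give
\begin{equation}\label{trace}
\tr T\le-0.95\,\omega\varphi+0.004\,\omega\sqrt\kappa .
\end{equation}
If $\varphi\ge\sqrt\kappa/16$, we can therefore take $\Pi_x=\id$.

Suppose now that $\varphi<\sqrt\kappa/16$, and let $\eta=1/15$. For every $y$ we have $\norm{h_y}_2\le1.02\,\varphi+\sqrt\kappa/1000\le\eta\sqrt\kappa$. Hence $\norm{h_y}\le\eta$ by Lemma~\ref{columns}. Applying~\eqref{density} to $(ab+ba)/2$, we get
\begin{equation}\label{flat}
\bigl|\re e_y^*abe_y-\tau(ab)\bigr|\le\frac{\eta}{n}\norm{a}_2\norm{b}_2\qquad(a,b\in\A_h).
\end{equation}
This is the step that uses the multiplicative structure of $\A$.

Since $M=M^*$, we have $e_y^*M=e_y^*c_y$. Thus $\tr(TP_YcP_Y)=I_1-I_2+I_3$, where
\begin{gather*}
I_1=\sum_{y\in Y}\re e_y^*(c-c_y)ce_y,\qquad
I_2=\sum_{y\in Y}\re e_y^*(c-c_y)P_Xce_y,\\
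I_3=\sum_{y\in Y}\tau\bigl((c_y-c)h_x\bigr)\,\tau(ch_y).
\end{gather*}

The $n$ numbers $\tr(cg_y)$ have sum zero and absolute value at most $1.02\,\omega\varphi$. So their positive parts add up to at most $0.51\,n\omega\varphi$. For $y\in Y$ we have $0\le\lambda_y\le\omega/\varphi$, and therefore
\[
\sum_{y\in Y}\tau(c_yc)\le0.51\,\omega^2 .
\]
Using~\eqref{flat} and $\norm{c-c_y}_2\le2\omega$, we find
\[
I_1\ge(0.99-0.51-2\eta)\,\omega^2 .
\]
Again by~\eqref{flat},
\[
\sum_{y\in Y}\norm{(c-c_y)e_y}^2\le4(1+\eta)\omega^2,\qquad
\norm{P_Xc}_2^2=\sum_{y\in X}\norm{ce_y}^2\le\frac{1+\eta}{100}\,\omega^2 .
\]
The Cauchy--Schwarz inequality gives $|I_2|\le0.2(1+\eta)\omega^2$. Finally, since $\kappa\le n$,
\[
|I_3|\le n\cdot\frac{2\omega\eta\sqrt\kappa}{n}\cdot\frac{\omega\eta\sqrt\kappa}{n}\le2\eta^2\omega^2 .
\]
Altogether $\tr(TP_YcP_Y)\ge(0.28-2.2\eta-2\eta^2)\omega^2\ge0.12\,\omega^2$.

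Set $\Pi_x=\frac12P_Y(\id-\sqrt\kappa\,c/\omega)P_Y$. Then $0\le\Pi_x\le\id$ by Lemma~\ref{columns}. With~\eqref{trace} we obtain
\[
\tr(T\Pi_x)\le\tfrac12(0.004-0.12)\,\omega\sqrt\kappa\le-\omega\sqrt\kappa/20.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{many}]
Let $\nu$ be the number of negative eigenvalues of $H$, and let $\Pi=\bigoplus_x\Pi_x$. Since $0\le\Pi\le\id$, the number $\tr(H\Pi)$ is at least the sum of these eigenvalues. Lemmas~\ref{bounded} and~\ref{negative} yield
\[
-\frac{4\nu}{\sqrt\kappa}\le\tr(H\Pi)\le-\frac{t\sqrt\kappa}{20}.
\]
So $Q$ is negative definite on a real subspace of dimension $\beta\nu\ge\beta t\kappa/80$. We intersect this subspace with the admissible directions. As $n\ge\kappa\ge20000$, we have $|R|\le101\,t$. By Lemma~\ref{hessian}, the index is at least
\[
\frac{\beta t\kappa}{80}-m|R|\ge\beta t\kappa\Bigl(\frac1{80}-\frac{101}{20000}\Bigr)\ge\frac{\beta t\kappa}{140}.\qedhere
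\]
\end{proof}

\subsection{Proof of Theorem~\ref{algebras}}

At every critical point outside $Z$ we have $t\ge1$, so the index is at least $\beta\kappa/140$. The theorem follows from Lemma~\ref{morse}.\qed

\section{Projections with constant diagonal}\label{fewsection}

We now assume the hypotheses of Theorem~\ref{main}. Fix $(p_1,\dots,p_r)\in\Fl$, let $\A$ be the span of these projections, and take all $d_x=0$. Thus $m=r$, $\kappa=k$ and $g_x=h_x$.

\subsection{Critical points with few active coordinates}

\begin{prop}\label{few}
If $|R|\le k/2$, then the index of $f$ at $u$ is at least $\beta k$.
\end{prop}

\begin{proof}
Write $h_x=\sum_ih_{xi}p_i$. Then
\begin{equation}\label{entries}
e_x^*p_ie_x=\frac{k_i}{n}(1+h_{xi}),\qquad\sum_ik_ih_{xi}=0 .
\end{equation}
Put $D_i=\sum_x\lambda_xh_{xi}\,e_xe_x^*$ and $N_i=D_i-M$. The matrices $M$, $D_i$ and $N_i$ are self-adjoint and vanish on $(\K^R)^\perp$. Since $M=\sum_ip_iD_i$, we have $p_iM=p_iD_i$, and hence
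\begin{equation}\label{kernel}
N_ip_i=0 .
\end{equation}
Let $\nu_i$ be the number of negative eigenvalues of $N_i$, and let $\ell_i=\rk(P_Rp_i)\le|R|$. The space $L_i=\Ran p_i\cap(\K^R)^\perp$ has dimension $k_i-\ell_i$.

Take linear maps $W_i\colon\K^R\to L_i$, extended by zero, and set $S=\sum_i(W_i-W_i^*)$. For $x\in R$ we have $p_iSe_x=W_ie_x\perp e_x$, so $S$ is admissible by~\eqref{admissible}. The spaces $L_i$ are mutually orthogonal, $M$ vanishes on them, and $c_x$ acts on $L_i$ as the scalar $\lambda_xh_{xi}$. The terms of $Q(S)$ with $x\in R$ therefore add up to $\sum_i\tr(W_iD_iW_i^*)$, and the others to $-\sum_i\tr(W_iMW_i^*)$. Thus $Q(S)=\sum_i\tr(W_iN_iW_i^*)$, and the index is at least
\begin{equation}\label{count}
\beta\sum_i\nu_i(k_i-\ell_i).
\end{equation}
Since $k_i-\ell_i\ge k/2$, this proves the claim when $\sum_i\nu_i\ge2$.

To treat the remaining cases, suppose that $N_i\ge0$ and $N_j\ge0$. By~\eqref{kernel} and~\eqref{entries},
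\[
0\le\frac n{k_j}\tr(N_ip_j)=\frac n{k_j}\tr\bigl((D_i-D_j)p_j\bigr)=\sum_x\lambda_x(h_{xi}-h_{xj})(1+h_{xj}).
\]
Adding the same inequality with $i$ and $j$ exchanged gives $\sum_x\lambda_x(h_{xi}-h_{xj})^2\le0$. Consequently
\begin{equation}\label{equal}
\nu_i=\nu_j=0\quad\Longrightarrow\quad h_{xi}=h_{xj}\text{ for all }x\in R .
\end{equation}
If all $\nu_i$ were zero, then $h_x$ would be a scalar of trace zero for $x\in R$, contradicting~\eqref{window}.

After relabeling, we are left with $\nu_1=1$ and $\nu_2=\dots=\nu_r=0$. By~\eqref{equal}, $N_2=\dots=N_r$, so $N_2(\id-p_1)=0$ by~\eqref{kernel}. Put $\Delta=N_2-N_1=D_2-D_1$. Then
\[
N_2=\Delta p_1,\qquad N_1=-\Delta(\id-p_1).
\]
As $N_2$ is self-adjoint, $\Delta$ commutes with $p_1$. For $x\in R$, \eqref{entries} and~\eqref{equal} show that $h_{x1}\ne0$, and that the diagonal entry $\Delta_{xx}=\lambda_x(h_{x2}-h_{x1})$ has the sign of $-h_{x1}$. On the other hand,
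\[
0\le e_x^*N_2e_x=\Delta_{xx}\,\frac{k_1}{n}(1+h_{x1}).
\]
Hence $h_{x1}<0$ and $\Delta_{xx}>0$ for every $x\in R$.

Thus $\Delta\ge0$ has range projection $P_R$, which must commute with $p_1$. It follows that $1=\nu_1=\rk(P_R(\id-p_1))=|R|-\ell_1$. Moreover,
\[
\ell_1=\tr(P_Rp_1)<|R|\,\frac{k_1}{n}=(\ell_1+1)\frac{k_1}{n}.
\]
So $k_1>\ell_1(n-k_1)\ge\ell_1k$. If $\ell_1\ge1$, this gives $k_1-\ell_1\ge\ell_1(k-1)+1\ge k$. If $\ell_1=0$, the inequality $k_1-\ell_1\ge k$ is immediate. In both cases~\eqref{count} is at least $\beta k$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Let $u\notin Z$ be a critical point of $f$. If $|R|\ge140$, then $t\ge140$, and the index is at least $\beta k$ by Proposition~\ref{many}. Otherwise $|R|\le k/2$, and Proposition~\ref{few} gives the same bound. By Lemma~\ref{morse}, $Z$ is nonempty and $(U_n,Z)$ is $(\beta k-1)$-connected. The map
\[
U_n\to\Fl,\qquad u\mapsto(u^*p_1u,\dots,u^*p_ru)
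\]
is a fiber bundle, and $Z$ is the preimage of $\PP$. Hence $(\Fl,\PP)$ is $(\beta k-1)$-connected.

The upper bound comes from the obstruction used for one frame in~\cite{BKNS}. Say $k_1=k$. Let $\xi$ be the vector bundle over $\Fl$ whose fiber at $(q_1,\dots,q_r)$ is $\Ran q_1$, regarded as a real bundle of rank $\beta k$. The first column of $q_1$ is a section of $\xi$ with squared norm $k/n$ on $\PP$. So the top Stiefel--Whitney class $w_{\beta k}(\xi)$ restricts to zero on $\PP$.

This class is nonzero on $\Fl$. Indeed, keep $p_3,\dots,p_r$ fixed and let $\Ran q_1$ run over the hyperplanes of a $(k+1)$-dimensional subspace of $\Ran(p_1+p_2)$. This defines a map $\K P^k\to\Fl$ which pulls $\xi$ back to the orthogonal complement of the tautological line bundle. That complement has total Stiefel--Whitney class $(1+\alpha)^{-1}$, where $\alpha$ generates $H^\beta(\K P^k;\Z/2)$, and its top class is $\alpha^k\ne0$ (see~\cite{MS}). Thus restriction to $\PP$ is not injective on $H^{\beta k}(\Fl;\Z/2)$, and the pair is not $\beta k$-connected.\qed

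\section{Consequences for frames}

In the next two corollaries, $k_1+\dots+k_r=n$, $r\ge2$, and $k=\min_ik_i\ge20000\,r$.

\begin{cor}\label{frames}
The space of $(r-1)$-tuples of pairwise strongly disjoint $n$-vector FUNTFs in $\K^{k_1},\dots,\K^{k_{r-1}}$ is nonempty and $(\beta k-2)$-connected. In particular, any two such tuples are homotopic, over $\R$ as well as over $\C$.
\end{cor}

\begin{proof}
If $(v_x)$ is the $i$th frame, let $\theta_i$ be the $n\times k_i$ matrix with rows $\sqrt{k_i/n}\;v_x^*$. Tightness and strong disjointness mean that $(\theta_1\ \cdots\ \theta_{r-1})$ belongs to the Stiefel manifold $V$ of $n\times(n-k_r)$ isometries. The projections $\theta_i\theta_i^*$, together with the complement of their sum, define a fiber bundle $V\to\Fl$. The frame vectors all have norm one exactly on the preimage of $\PP$. By Theorem~\ref{main}, this preimage has the same homotopy groups as $V$ in degrees at most $\beta k-2$. These vanish because $V$ is $(\beta(k_r+1)-2)$-connected~\cite[Section 4.2]{Ha}.
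\end{proof}

\begin{cor}\label{bundles}
Let $\xi_1,\dots,\xi_{r-1}$ be $\K$-vector bundles with inner products, of ranks $k_1,\dots,k_{r-1}$, over a finite CW complex $B$ of dimension less than $\beta k$. Then one can choose $n$ continuous sections of each $\xi_i$ so that, at every point of $B$, they form pairwise strongly disjoint FUNTFs in the fibers.
\end{cor}

\begin{proof}
By the connectivity of $V$, there is no obstruction to embedding $\bigoplus_i\xi_i$ isometrically in $B\times\K^n$. This gives a map $B\to\Fl$, which is homotopic to a map $(q_1,\dots,q_r)$ into $\PP$ by Theorem~\ref{main}. The bundle $\Ran q_i$ is then isometrically isomorphic to $\xi_i$. The columns of $\sqrt{n/k_i}\;q_i$ are the required sections.
\end{proof}

The bound on the dimension of $B$ is sharp when $k_1=k$: the bundle over $\K P^k$ used in Section~\ref{fewsection} has no nowhere vanishing section.

\begin{rmk}
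For $\A=M_a(\K)\otimes\id_\mu$ we have $m\le a^2$ and $\kappa\ge\mu/a$. With $d_x=0$, the set $Z$ consists of the ordered orthonormal bases of $\K^a\otimes\K^\mu$ made of maximally entangled vectors. Theorem~\ref{algebras} shows that for $\mu\ge20000\,a^3$ this set is pathwise connected over $\C$. Over $\R$ it has exactly two components, distinguished by orientation.
\end{rmk}

\begin{rmk}
Some hypothesis on the ranks is needed in Theorem~\ref{main}, even over $\C$. On $\PP(1,1,1)$ the three entries $(p_i)_{12}$ have modulus $1/3$ and sum zero. Hence $(p_1)_{12}/(p_2)_{12}=\exp(\pm2\pi\sqrt{-1}/3)$. The Fourier basis and its complex conjugate realize both values, so the space is disconnected. We leave open whether there is a constant $k_0$, independent of $r$, such that $\PP$ is connected whenever all ranks are at least $k_0$.
\end{rmk}

\end{document}
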